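\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mlog}{M_\mathrm{log}}
\newcommand{\mlog}{m_\mathrm{log}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Cc}{C_\mathrm{c}}
\newcommand{\Cb}{C_\mathrm{b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The exact rate in the quantified Ingham theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible rate of decay in Ingham's Tauberian theorem for Lipschitz functions whose Laplace transform continues analytically across the imaginary axis. The rate is an explicit integral, and the functions describing the continuation need only be continuous and monotone. Under a mild condition, which covers polynomial growth, we also find the sharp asymptotic constant. We deduce the exact worst-case decay of bounded $C_0$-semigroups under an arbitrary monotone resolvent bound. For a singularity at zero we reduce the known logarithmic loss and show that what remains of it is unavoidable.
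\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ingham's theorem \cite{Ing} deduces the decay of a function from the behaviour of its Laplace transform near the imaginary axis. Its quantified forms have become a standard means of turning resolvent estimates into rates of energy decay. Let $X$ be a Banach space and let $\smash{\widehat f}(\lambda)=\int_0^\infty\e^{-\lambda t}f(t)\,\dd t$ be the Laplace transform of $f\in L^\infty(\RR_+;X)$. Given a closed set $\Sigma\subseteq\RR$, we call $F\in L^1_{\mathrm{loc}}(\RR\backslash\Sigma;X)$ a \emph{boundary function} of $\smash{\widehat f}$ if $\int\smash{\widehat f}(\alpha+\ii s)\psi(s)\,\dd s\to\int F(s)\psi(s)\,\dd s$ as $\alpha\to0+$ for every $\psi\in\Cc(\RR\backslash\Sigma)$. We start from the following result of Chill and Seifert \cite[Theorem~2.1(b)]{CS}, which builds on work of Batty and Duyckaerts \cite{BD}.

\begin{thm}\label{CS}
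Let $M:\RR_+\to[1,\infty)$ be continuous and non-decreasing, and put $\Mlog(s)=M(s)\log((1+s)M(s))$. Suppose that $f\in\Cb(\RR_+;X)\cap\Lip(\RR_+;X)$ and that $\smash{\widehat f}$ has a boundary function $F\in C^\infty(\RR;X)$ with
$$\|F^{(j)}(s)\|\le Cj!M(|s|)^{j+1},\quad s\in\RR,\ j\ge0.$$
Then $\|f(t)\|=O(1/\Mlog^{-1}(ct))$ as $t\to\infty$ for every $c\in(0,1/2)$.
\end{thm}

The proof, like Ingham's, compares $f$ with a band-limited approximation, and so will ours. Extend $f$ by zero to $\RR$, and let $\phi\in L^1(\RR)$ have Fourier transform $\psi=\F\phi\in\Cc(\RR\backslash\Sigma)$. Parseval's identity gives
\begin{equation}\label{Parseval}
f*\phi(t)=\frac1{2\pi}\int_\RR\e^{\ii st}F(s)\psi(s)\,\dd s;
\end{equation}
see \cite[Section~1]{CS}. Moreover, $\|f(t)-f(t-u)\|\le\max\{\|f\|_\infty,\|f\|_\Lip\}|u|$ for $t\ge1$ and $u\in\RR$. Hence, for any $\phi\in L^1(\RR)$ with integral $1$,
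\begin{equation}\label{approx}
\|f(t)-f*\phi(t)\|\le\max\{\|f\|_\infty,\|f\|_\Lip\}\int_\RR|u\phi(u)|\,\dd u,\quad t\ge1.
\end{equation}

Later work separates the width of the region of analyticity from the size of $\smash{\widehat f}$. Let $K:\RR_+\to[1,\infty)$ be a second continuous non-decreasing function and let $\Omega_M=\{\lambda\in\CC:|\R\lambda|<1/M(|\I\lambda|)\}$. We consider two conditions.
\begin{enumerate}
\item[(D)] $\smash{\widehat f}$ has a boundary function $F\in C^\infty(\RR;X)$ with
$$\|F^{(j)}(s)\|\le Cj!M(|s|)^j\frac{K(|s|)}{1+|s|},\quad s\in\RR,\ j\ge0.$$
\item[(H)] $\smash{\widehat f}$ extends holomorphically to $\Omega_M$ and
$$\|\widehat f(\lambda)\|\le C\frac{K(|\I\lambda|)}{1+|\I\lambda|},\quad\lambda\in\Omega_M.$$
\end{enumerate}
The hypothesis of Theorem~\ref{CS} is (D) with $K(s)=(1+s)M(s)$, while smooth semigroup orbits satisfy (D) with $K=M$. For $s\ge2$ put
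$$M_K(s)=M(s)\log\big(sK(s)\big),\qquad M_{K,\log}(s)=M(s)\log\big(sK(s)\log s\big).$$
Stahn \cite{St} showed that (H) implies $\|f(t)\|=O(1/M_{K,\log}^{-1}(t))$ if $K(s)=O(\exp\exp((sM(s))^{1-\varepsilon}))$ for some $\varepsilon>0$. He also showed that $M_{K,\log}$ may then be replaced by $M_K$ if $K$ has \emph{positive increase}, that is, if $K(r)\lesssim(r/s)^aK(s)$ for $1\le r\le s$ and some $a>0$.

The strongest results to date are those of Debruyne \cite[Theorem~1.3]{De}. He removed the growth restriction on $K$, at the price of either a mild regularity assumption or the replacement of $t$ by $ct$ with $c<1$, and he obtained the rate $1/M_K^{-1}(t)$ for some further pairs $M,K$. Extending \cite{BT,DS,St}, he also proved that no rate better than $1/M_K^{-1}(t)$ is possible if $K(s)\le\exp\exp(CsM(s))$ for large $s$. His paper covers derivative bounds such as (D) too, as well as finite smoothness and one-sided Tauberian conditions; the last two are not considered here.

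Several questions remain. In general there is a gap between $M_K$ and $M_{K,\log}$, and for large $K$ there is no matching lower bound. Even for polynomial growth the results do not give the best constant. The semigroup examples in \cite{BT,DS} obey the prescribed resolvent bound only up to a constant factor, and for slowly growing $M$ such a factor changes the rate. Finally, one may ask whether the estimate of \cite{CS} for a singularity at zero, which sharpens a result of \cite{BCT}, is best possible.

The purpose of this article is to answer these questions. In Section~\ref{infty} we find the exact order of the worst-case decay under (D) and under (H), for all $M$ and $K$ and at all large times. Under (H) it is
$$\int_1^\infty\min\left\{\frac1s,\ K(s)\exp\left(-\frac t{M(s)}-t\e^{-sM(s)}\right)\right\}\frac{\dd s}s.$$
It follows that Stahn's estimates hold with no growth or regularity assumption. It also follows that $1/M_K^{-1}(t)$ is \emph{not} always a lower bound: the term $t\e^{-sM(s)}$ expresses a genuine gain. For a large class of functions $M$ we show that the worst case is asymptotic to $\pi/(2M_K^{-1}(t))$. For $K=M$ the rates under (D) are attained by contraction semigroups which satisfy $\|R(\ii s,A)\|\le M(|s|)$ with no additional constant. In Section~\ref{zero} we treat a singularity of size $m$ at zero, where the factor $\log(1+m(r)/r)$ of \cite{CS} can typically be reduced to $\log(1+rm(r))$ and no further. Section~\ref{zero_infty} combines the two cases. On Hilbert spaces semigroups may decay faster than all this suggests; see \cite{BT,RSS}.

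Banach spaces are complex, $\RR_+=[0,\infty)$, $\F\phi(s)=\int_\RR\e^{-\ii su}\phi(u)\,\dd u$, $\sinc x=x^{-1}\sin x$ and $R(\lambda,A)=(\lambda-A)^{-1}$. The Lipschitz constant of $f$ is $\|f\|_\Lip$. We write $p\lesssim q$ if $p\le Cq$ with $C$ independent of the parameters which are varying, $p\asymp q$ if $p\lesssim q\lesssim p$, and $p\sim q$ if $p/q\to1$.

\section{Main results}

We consider in turn a singularity at infinity, a singularity at zero, and both together. All of our lower bounds come from one construction, given in Lemma~\ref{packet}.

\subsection{Singularity at infinity}\label{infty}

Fix one of the conditions (D) and (H). For $x\ge0$ let
$$E(x)=\max_{j\ge0}\frac{x^j}{j!}\quad\text{in case (D)},\qquad E(x)=\e^x\quad\text{in case (H)}.$$
In case (D) the maximum is attained at $j=\lfloor x\rfloor$, and $E(x)\asymp(1+x)^{-1/2}\e^x$ by Stirling's formula. For $t>0$ define
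$$b_t(s)=\frac{K(s)}{E(t/M(s))},\qquad b_t^*(s)=b_t(s)\exp\big(-t\e^{-sM(s)}\big).$$
Both functions are continuous and non-decreasing in $s\ge0$. Let
\begin{equation}\label{rho}
\rho(t)=\int_1^\infty\min\left\{\frac1s,\,b_t^*(s)\right\}\frac{\dd s}s.
\end{equation}
Call $f$ \emph{normalised} if $\|f\|_\infty\le1$, $\|f\|_\Lip\le1$ and the chosen condition holds with $C=1$. Let $\Delta(t)$ be the supremum of $\|f(t)\|$ over all normalised functions. By the Hahn--Banach theorem it is the same for every $X\ne\{0\}$.

\begin{thm}\label{main}
Let $M,K:\RR_+\to[1,\infty)$ be continuous and non-decreasing, and fix one of the conditions \textup{(D)} and \textup{(H)}. Let $X$ be a Banach space and let $f\in\Cb(\RR_+;X)\cap\Lip(\RR_+;X)$ satisfy this condition.
\begin{enumerate}[(a)]
\item We have $\|f(t)\|=O(\rho(t))$ as $t\to\infty$. In fact,
$$\Delta(t)\asymp\rho(t),\quad t\to\infty.$$
\item Suppose in addition that
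\begin{equation}\label{incr}
\liminf_{s\to\infty}\frac{M(\lambda s)}{M(s)}>1\quad\text{for every }\lambda>1.
\end{equation}
Then
$$\limsup_{t\to\infty}M_K^{-1}(t)\|f(t)\|\le\frac\pi2\|f\|_\Lip\qquad\text{and}\qquad\Delta(t)\sim\frac\pi{2M_K^{-1}(t)},\quad t\to\infty.$$
\end{enumerate}
\end{thm}

\begin{rem}\label{main_rem}
\begin{enumerate}[(a)]
\item Under (D), Taylor expansion of $F$ and the edge-of-the-wedge theorem extend $\smash{\widehat f}$ holomorphically to $\Omega_M$; see \cite[Remark~2.2]{CS}. The extension satisfies the bound in (H) with the additional factor $(1-M(|\I\lambda|)|\R\lambda|)^{-1}$. In both cases $F(s)=\smash{\widehat f}(\ii s)$.
\item A single function is extremal at all times. Indeed, if $\mathcal N$ is the set of normalised scalar functions, then $t\mapsto(f(t))_{f\in\mathcal N}$ is a normalised function with values in $\ell^\infty(\mathcal N)$, and its norm at $t$ is $\Delta(t)$.
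\item The set $\mathcal N$ is the unit ball of a Banach space. By the uniform boundedness principle, if $|f(t)|=O(w(t))$ for each $f\in\mathcal N$, where $w>0$, then $\rho(t)=O(w(t))$.
\end{enumerate}
\end{rem}

The proof rests on two lemmas. Until the end of the proof of part (a), implicit constants are absolute, and $t$ exceeds a threshold depending only on $M$ and $K$. We write $b=b_t$ and $b^*=b_t^*$, and we define $R,S>0$ by
$$Rb^*(R)=1,\qquad SM(S)=\log t.$$
Then $R,S\to\infty$ as $t\to\infty$, and
\begin{equation}\label{split}
\rho(t)=\frac1R+\int_1^Rb^*(s)\frac{\dd s}s,\qquad b(s)\le\e\,b^*(s)\quad\text{for }s\ge S.
\end{equation}
The first lemma shows that frequencies well below both $R$ and $S$ are negligible.

\begin{lem}\label{low}
Let $f$ be normalised and put $v(\lambda)=\e^{\lambda t}\smash{\widehat f}(\lambda)$. Let $r=\min\{R,S\}$, $\mu=M(r)$, $\ell=r/10$, $\chi(s)=(1-s^2/\ell^2)^2$ and
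$$V(z)=\int_{-\ell}^\ell v(z+\ii s)\chi(s)\,\dd s.$$
Then $\|V(0)\|\lesssim t^{-4/5}$. If $S\le R$, then $\|V(z)\|\lesssim t^{-4/5}$ whenever $|z|\le1/\mu-1/t$ and $\R z\le1/t$.
\end{lem}

\begin{proof}
Note that $\mu\le r\mu\le\log t$. Put $a=t/\mu$ and $\beta=t\e^{-r\mu}\le a$. Since $b^*(r)\le1$ and $E(a)\le\e^a$, we have $\log K(r)\le a+\beta$. Consider the rectangle in $\Omega_M$ consisting of the points
$$\lambda=\frac1t+\frac{-\theta+\ii y}\mu,\qquad0\le\theta\le1,\quad|y|\le r\mu.$$
On this rectangle $\|\smash{\widehat f}(\lambda)\|\le tK(|\I\lambda|)$, by Remark~\ref{main_rem}(a) in case (D). Also $\|\smash{\widehat f}(\lambda)\|\le t$ for $\theta=0$, because $\|f\|_\infty\le1$. The subharmonic function $w=\log(\|v\|/(\e t))$ therefore satisfies $w\le\log K(|\I\lambda|)-\theta a\le2a$ throughout, and
$$w\le0\ \text{ if }\theta=0,\qquad w\le\beta\ \text{ if }\theta=1,\qquad w\le-a/2\ \text{ if }\theta=1,\ |y|\le1.$$
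Let
$$U_0=\frac12\int_{-1}^1\frac{\sin\pi\theta\,\dd\eta}{\cosh\pi(y-\eta)+\cos\pi\theta},\qquad U_\pm=\frac2\pi\arctan\frac{\sin\pi\theta}{\sinh\pi(r\mu\mp y)}.$$
Here $U_0$ is the harmonic measure of the segment $\theta=1$, $|y|\le1$ in the strip $0<\theta<1$, and $U_\pm$ is the harmonic measure of the end of the half-strip $0<\theta<1$, $\pm y<r\mu$. The maximum principle, with finitely many exceptional boundary points, gives
$$w\le\beta\theta-\frac a2U_0+3a(U_++U_-).$$
For $|y|\le r\mu/9$ we have $U_0\gtrsim\e^{-\pi r\mu/9}\sin\pi\theta$ and $U_\pm\lesssim\e^{-8\pi r\mu/9}\sin\pi\theta$. Since $\pi/9<2/5$, $\mu\ge1$ and $r$ is large, it follows that
$$w\le\beta\theta-\gamma\sin\pi\theta\quad\text{for }|\I\lambda|\le r/9,\qquad\text{where }\gamma=t\e^{-2r\mu/5}\ge\max\{\beta,t^{3/5}\}.$$

Let $z$ be as in the statement and let $\theta_0$ be its $\theta$-coordinate. If $z=0$ then $\theta_0\le1/2$, and if $S\le R$ then $\beta=1$. As $\sin\pi\theta\ge2\min\{\theta,1-\theta\}$, in either case $w\le1-\gamma|\theta-\theta_0|$ for $\theta$ between $\theta_0$ and $1/2$. Moreover $w\le-\gamma/2$ for $\theta=1/2$.

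Now $\ii V(z)$ is the integral of $v(\lambda)(1+(\lambda-z)^2/\ell^2)^2$ from $z-\ii\ell$ to $z+\ii\ell$, and $\ell+1\le r/9$. Replace this segment by the other three sides of the rectangle whose opposite side lies on $\theta=1/2$. On the horizontal sides the polynomial factor is $O(|\theta-\theta_0|^2)$. Hence
\[
\|V(z)\|\lesssim t\int_0^\infty x^2\e^{-\gamma x}\,\dd x+\ell t\e^{-\gamma/2}\lesssim t^{-4/5}.\qedhere
\]
\end{proof}

The second lemma provides a bump at time $t$ of bandwidth $\sigma$, whose size at damping rate $1/\mu$ is under control.

\begin{lem}\label{packet}
There is an absolute constant $C_0$ with the following property. If $t,\sigma,\mu>0$ and $\sigma\mu\ge300$, then there exists $g\in C^\infty(\RR_+)$ such that $g(t)=1$ and
$$\|g^{(j)}\|_\infty\le\sigma^j,\qquad\int_0^\infty|g^{(j)}(u)|E(u/\mu)\,\dd u\le\sigma^jW,\qquad j\ge0,$$
where
$$W=\frac{C_0}\sigma E(t/\mu)\exp\left(\frac t\mu\e^{-\sigma\mu/300}\right).$$
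\end{lem}

\begin{proof}
By scaling we may take $\mu=1$. Let $\kappa=1+t\e^{-\sigma/300}$, $n=\lceil t+\kappa\rceil$ and $a_l=32/(l+\kappa)$ for $1\le l\le n$. Then
$$1+\sum_{l=1}^na_l\le1+32\log\frac{n+\kappa}\kappa\le1+32\log\big(3+\e^{\sigma/300}\big)\le\frac{65\sigma}{300}\le\frac\sigma4.$$
Let $p(u)=\e^{-u}\prod_{l=1}^n\sinc(a_lu)$. The formula $\sinc x=\frac12\int_{-1}^1\e^{\ii x\xi}\,\dd\xi$ shows that $\sinc$ and all its derivatives are bounded by $\min\{1,2/|x|\}$. By Leibniz's rule,
$$|p^{(j)}(u)|\le(\sigma/4)^j\e^{-u}\prod_{l=1}^n\min\left\{1,\frac{l+\kappa}{16|u|}\right\}.$$
If $\kappa\le|u|\le t+\kappa$, then the first $\lfloor|u|\rfloor$ factors are at most $1/8$, so the product is at most $\e^{-|u|}$. Thus $|p^{(j)}(u)|\le(\sigma/4)^j$ for all $u\ge-t-\kappa$ outside $[-\kappa,0]$. Since $p(0)=1$, the supremum of $(\sigma/2)^{-j}|p^{(j)}(u)|$ over $j\ge0$ and $u\ge-t-\kappa$ is at least $1$, and it is attained at some $j=k$ and $u=u_0\in[-\kappa,0]$.

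The function $q(u)=p^{(k)}(u-t+u_0)/p^{(k)}(u_0)$ therefore satisfies $q(t)=1$ and
$$|q^{(j)}(u)|\le(\sigma/2)^j\min\{1,\e^{\kappa+t-u}\},\quad u\ge0,\ j\ge0.$$
Let $g(u)=q(u)\sinc^2(\sigma(u-t)/4)$. Then $g(t)=1$ and
$$|g^{(j)}(u)|\le\sigma^j\min\{1,\e^{\kappa+t-u}\}\min\left\{1,\frac{64}{\sigma^2(u-t)^2}\right\},\quad u\ge0.$$
Since $\e^{t-u}E(u)\lesssim E(t)(1+\sigma|u-t|)^{1/2}$, the integral estimate follows.
\end{proof}

We also use a standard construction of cut-off functions; see \cite[Theorem~1.3.5]{Ho90}. Given $\psi_0\in\Cc^\infty(\RR)$ and $a_1,\dots,a_n>0$, let $\psi$ be the convolution of $\psi_0$ with the $n$ functions $(2a_l)^{-1}1_{[-a_l,a_l]}$. Then $\psi(s)$ is an average of the values of $\psi_0$ within distance $a_1+\dots+a_n$ of $s$, and
\begin{equation}\label{cutoff}
\|\psi^{(j)}\|_\infty\le\frac{\|\psi_0\|_\infty}{a_1\cdots a_j}\quad(j\le n),\qquad\F^{-1}\psi(u)=\F^{-1}\psi_0(u)\prod_{l=1}^n\sinc(a_lu).
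\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
\emph{The upper bound.} Let $f$ be normalised, and keep the notation of Lemma~\ref{low}. Suppose first that $R\le18S$. The inverse Fourier transform $\phi$ of $\chi1_{[-\ell,\ell]}$ satisfies $|\phi(u)|\lesssim\ell(1+\ell|u|)^{-3}$. Since $R/18\le r\le\log t$, it follows from \eqref{Parseval}, \eqref{approx} and Lemma~\ref{low} that
$$\|f(t)\|\lesssim\frac1\ell+\|V(0)\|\lesssim\frac1R\le\rho(t).$$

Now suppose that $R>18S$, so that $r=S$ and $\mu=M(S)$. Fix a smooth function $\psi_1:\RR\to[0,1]$ which is supported in $[-1/2,1/2]$ and equals $1$ on $[-1/4,1/4]$. Apply the above construction with $\psi_0(s)=\psi_1(s/R)$, $n=\lceil2t\rceil$ and $a_l=2/(l\mu)$. Since $\sum_la_l\le2(1+\log n)/\mu\le3S$, the function $\psi$ is supported in $(-R,R)$ and equals $1$ on $[-S,S]$. By \eqref{cutoff} and \eqref{approx}, with $\phi=\F^{-1}\psi$,
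$$\|\psi^{(j)}\|_\infty\le j!(\mu/2)^j\quad(j\le n),\qquad\|f(t)-f*\phi(t)\|\lesssim1/R.$$
Put $\widetilde M(s)=M(\max\{|s|,S\})$ and $B(s)=b(\max\{|s|,S\})/(1+|s|)$. We claim that there is a function $h:[-R,R]\to X$ such that $\|h(s)\|\lesssim B(s)$ and
\begin{equation}\label{claim}
\left\|2\pi f*\phi(t)-\int_{-R}^Rh(s)\,\dd s\right\|\lesssim b(R),\qquad\left\|\int_{-\ell}^\ell h(s)\chi(s)\,\dd s\right\|\lesssim t^{-3/10}.
\end{equation}

Grant this for the moment. By \eqref{split} we have $b(S)\le b(R)\le\e/R$ and
$$\int_\ell^RB(s)\,\dd s\lesssim b(S)+\int_S^Rb(s)\frac{\dd s}s\lesssim\rho(t),$$
so only the integral of $h$ over $[-\ell,\ell]$ remains. If $R\ge S^2$, its norm is at most a multiple of $b(S)\log S\le\int_S^Rb(s)s^{-1}\,\dd s\lesssim\rho(t)$. If $R<S^2$, then $R\le(\log t)^2$, and since $0\le1-\chi(s)\le2s^2/\ell^2$ on $[-\ell,\ell]$ we obtain
$$\left\|\int_{-\ell}^\ell h(s)\,\dd s\right\|\lesssim t^{-3/10}+b(S)\lesssim\frac1R.$$
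In either case $\|f(t)\|\lesssim\rho(t)$. To prove the claim, write $\varrho=1/\mu-1/t$.

\emph{The claim in case \textup{(D)}.} Let $h_j(s)=(\ii/t)^j\e^{\ii st}(F\psi)^{(j)}(s)$. By Leibniz's rule,
$$\|h_j(s)\|\le2\,j!\bigg(\frac{\widetilde M(s)}t\bigg)^j\frac{K(|s|)}{1+|s|},\quad0\le j\le n.$$
Put $j(s)=\lfloor t/\widetilde M(s)\rfloor$, $N=j(0)$ and $h(s)=h_{j(s)}(s)$, so that $\|h(s)\|\le2B(s)$. For $1\le j\le N$, the set of $s\in[-R,R]$ with $j(s)\ge j$ is an interval $[-s_j,s_j]$. Since $h_{j-1}'=\ii t(h_{j-1}-h_j)$,
$$\int_{-R}^R\big(h_0(s)-h(s)\big)\,\dd s=\frac1{\ii t}\sum_{j=1}^N\big(h_{j-1}(s_j)-h_{j-1}(-s_j)\big).$$
If $s_j=R$, the $j$th term vanishes. Otherwise $t/\widetilde M(s_j)=j$, and then $\|h_{j-1}(\pm s_j)\|\le2B(s_j)\le2b(R)$ because $E(j)=j^{j-1}/(j-1)!$. As $N\le t$, the first estimate in \eqref{claim} follows from \eqref{Parseval}.

For $|s|\le\ell$ we have $h(s)=(-t)^{-N}\e^{\ii st}\smash{\widehat f}^{(N)}(\ii s)$, so Cauchy's formula gives
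$$\left\|\int_{-\ell}^\ell h(s)\chi(s)\,\dd s\right\|\le\frac{N!}{(\varrho t)^N}\max_{|z|=\varrho}\|\e^{-zt}V(z)\|.$$
The maximum is $O(\e^{\varrho t}t^{-4/5})$. This follows from Lemma~\ref{low} where $\R z\le1/t$, and from the trivial bound $\|\e^{-zt}V(z)\|\le2\ell t$ where $\R z>1/t$. Since $N-1\le\varrho t\le N$, Stirling's formula gives $N!(\varrho t)^{-N}\e^{\varrho t}\lesssim t^{1/2}$, and \eqref{claim} is proved.

\emph{The claim in case \textup{(H)}.} Let $x(s)=\max\{1/\widetilde M(s)-1/t,0\}$ and
$$G(s,x)=v(\ii s-x)\sum_{j=0}^{n-1}\psi^{(j)}(s)\frac{(\ii x)^j}{j!},\quad|s|\le R,\ 0\le x\le x(s).$$
The sum has modulus at most $2$, so $h(s)=G(s,x(s))$ satisfies $\|h(s)\|\le2\e B(s)$. Moreover,
$$(\ii\partial_s-\partial_x)G(s,x)=\ii v(\ii s-x)\psi^{(n)}(s)\frac{(\ii x)^{n-1}}{(n-1)!}.$$
By \eqref{Parseval} and Green's theorem, the first norm in \eqref{claim} is at most
$$\int_{-R}^R\|h(s)\|\,|\dd x(s)|+2^{-n}\int_{-R}^R\frac{K(|s|)}{1+|s|}\,\dd s.$$
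The first term is $O(b(R))$, since $x(\cdot)$ has variation at most $2$. So is the second, since $2^{-n}\le4^{-t}$, $K(R)\le\e^tb(R)$ and $R=1/b^*(R)\le\e^{t+1}$. Finally, the second integral in \eqref{claim} equals $V(-\varrho)$, and Lemma~\ref{low} applies. The upper bound is proved.

\emph{The lower bound.} For a scalar function $f$, let $[f]_s$ denote the supremum of $|F^{(j)}(s)|/(j!M(|s|)^j)$ over $j\ge0$ in case (D), and that of $|\smash{\widehat f}(x+\ii s)|$ over $|x|<1/M(|s|)$ in case (H). Let $g$ be as in Lemma~\ref{packet}, with $\sigma\ge1$. Then $\widehat g$ is holomorphic for $\R\lambda>-1/\mu$. By repeated integration by parts it extends to $|\lambda|>\sigma$ as $\sum_{j\ge0}g^{(j)}(0)\lambda^{-j-1}$, and there $|\widehat g^{(j)}(\lambda)|\le j!(|\lambda|-\sigma)^{-j-1}$. Together with the integral estimate of the lemma, this shows that $g^\omega(u)=\e^{\ii\omega(u-t)}g(u)$ satisfies
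\begin{equation}\label{local}
[g^\omega]_s\le W\quad\text{if }M(|s|)\ge\mu,\qquad[g^\omega]_s\le\frac2{|s-\omega|}\quad\text{if }|s-\omega|\ge2\sigma.
\end{equation}

Let $s_k=4^k$ for $0\le k\le k_1$, where $k_1$ is least such that $4^{k_1}\ge R$. Put
$$\sigma_k=300s_k,\quad\omega_k=4\sigma_k,\quad\mu_k=M(s_k),\quad c_k=\min\{1,s_kb^*(s_k)\}.$$
Let $g_k$ and $W_k$ be given by Lemma~\ref{packet} for $t,\sigma_k,\mu_k$, and define
\begin{equation}\label{sum}
f(u)=\sum_k\frac{c_k}{\omega_k}\e^{\ii\omega_k(u-t)}g_k(u),\quad u\ge0.
\end{equation}
Since $c_k\le s_k/R$ for $k<k_1$, we have $\sum_kc_k\le3$, and hence $\|f\|_\infty+\|f'\|_\infty\lesssim1$. The definition of $b^*$ gives $c_kW_k\le C_0K(s_k)$.

The intervals $I_k=(\omega_k-2\sigma_k,\omega_k+2\sigma_k)$ are disjoint. On $I_k$ we have $s\ge s_k$ and $1+s\lesssim\omega_k$, and off $I_k$ we have $1+|s|\lesssim|s-\omega_k|$. Thus \eqref{local} yields $[f]_s\lesssim K(|s|)/(1+|s|)$ for all $s\in\RR$, and a fixed multiple of $f$ is normalised. Finally, as $b^*$ is non-decreasing and $c_{k_1}=1$, splitting the integral \eqref{rho} at the points $s_k$ shows that
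\[
\rho(t)\le4\sum_k\frac{c_k}{s_k}\lesssim f(t)\lesssim\Delta(t).\qedhere
\]
\end{proof}

For part (b) we need Bohr's inequality in the following form; see \cite{Ho54}. If $w:\RR\to\CC$ is bounded and Lipschitz, and its distributional Fourier transform vanishes on $(-1,1)$, then $\|w\|_\infty\le\frac\pi2\|w\|_\Lip$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Now let $R=M_K^{-1}(t)$ and $\Lambda=\log(RK(R))=t/M(R)$.

\emph{The upper bound.} Put $w_t(u)=Rf(t-u/R)$. Then $\|w_t(u)-w_t(0)\|\lesssim|u|$ for all $u$, and $w_t$ has Lipschitz constant at most $\|f\|_\Lip$ on $(-\infty,Rt]$. Let $\phi$ be a Schwartz function such that $\F\phi$ is supported in $\{|s|\le1-3\delta\}$ for some $\delta>0$. Put $\mu=M((1-\delta)R)$ and $n=\lfloor t/\mu\rfloor$. By \eqref{incr} there exists $\varepsilon>0$ such that $t/\mu\ge(1+\varepsilon)\Lambda$ for large $t$. Using Cauchy's estimates in case (H), we have
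$$\|F^{(j)}(s)\|\lesssim j!\mu^j\frac{K(R)}{1+|s|},\quad|s|\le(1-2\delta)R,\ j\ge0.$$
Let $\psi$ be the cut-off function obtained from $\psi_0(s)=\F\phi(s/R)$ and $a_1=\dots=a_n=\delta R/n$. Integrating by parts $n$ times in \eqref{Parseval} and using \eqref{cutoff}, we find that
$$\begin{aligned}
\left\|\int_\RR w_t(u)\phi(u)\sinc^n(\delta u/n)\,\dd u\right\|&\lesssim RK(R)(\log R)\,n!\left(\frac\mu t\right)^n\e^{n/(\delta R\mu)}\\
&\le\Lambda\e^\Lambda\e^{-(1-o(1))t/\mu},
\end{aligned}$$
which tends to zero as $t\to\infty$. Note that $\sinc^n(\delta u/n)\to1$ boundedly and pointwise. Choosing $\phi$ with integral $1$, we see first that $w_t(0)$ remains bounded.

Take $t_k\to\infty$ along which $\|w_t(0)\|$ tends to its limit superior $L$, and take unit functionals $x_k^*$ which norm $w_{t_k}(0)$. A subsequence of $x_k^*\circ w_{t_k}$ converges locally uniformly to a function $w$ with $w(0)=L$ and $\|w\|_\Lip\le\|f\|_\Lip$. By dominated convergence $\int w\phi=0$ for every $\phi$ as above. Thus $\F w$ vanishes on $(-1,1)$, and $w=w-w*\phi$ is bounded, as one sees on taking $\phi$ with integral $1$. Bohr's inequality gives $L\le\frac\pi2\|f\|_\Lip$. The upper bound for $\Delta$ follows from Remark~\ref{main_rem}(b).

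\emph{The lower bound.} Fix $\delta\in(0,1)$. Let $P(u)=\sum_{0<|k|\le N}p_k\e^{\ii ku}$ be a Fej\'er mean of the $2\pi$-periodic function which equals $\pi/2-|u|$ on $[-\pi,\pi]$, with $N$ so large that $P(0)\ge\pi/2-\delta$. Then $|P|\le\pi/2$, $|P'|\le1$ and $|kp_k|\le1$. Put $\omega=(1+3\delta)R$, $\sigma=\delta R$ and $\mu=M((1+\delta)R)$, and let $g$ and $W$ be given by Lemma~\ref{packet}. By \eqref{incr}, $t/\mu\le(1-\varepsilon)\Lambda$ for some $\varepsilon>0$ and all large $t$. Hence $W=o(\e^\Lambda/R)=o(K(R))$. The function
$$f(u)=\omega^{-1}P(\omega(u-t))g(u)$$
has the form \eqref{sum} with $\omega_k=k\omega$, $c_k=kp_k$ and $(g_k,\sigma_k,\mu_k)=(g,\sigma,\mu)$. The intervals $I_k$ are again disjoint, and $(1+\delta)R\le|s|\le(N+1)\omega$ on each of them. By \eqref{local}, $[f]_s=o(K(|s|)/(1+|s|))$ as $t\to\infty$, uniformly in $s$. Also $\|f\|_\infty=o(1)$ and $\|f'\|_\infty\le1+2\delta$. So $f/(1+2\delta)$ is normalised for large $t$, while $Rf(t)\ge(\pi/2-\delta)/(1+3\delta)$. Since $\delta$ was arbitrary, the proof is complete.
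\end{proof}

\begin{rem}
Several ingredients of the proof have a history. The factor $\chi$ is the square of the one in Newman's contour argument; see \cite{Ko}. Cut-off functions of the type \eqref{cutoff} which vary with $t$ were brought to this problem in \cite{De}, and the function $G$ uses H\"ormander's almost analytic extension of $\psi$; see \cite[Section~3.1]{Ho90}. Test functions concentrated near one time and one frequency scale underlie the lower bounds in \cite{BT,De,DS}. The constant $\pi/2$ was shown by Debruyne and Vindas \cite{DV} to be optimal in the form of Ingham's theorem in which $\smash{\widehat f}$ extends across a fixed segment.
\end{rem}

We next express Theorem~\ref{main} in terms of inverse functions. Let
$$M_*(s)=M(s)\left(\log\big(s^2M(s)\big)+\tfrac12\log\log\big(s^2M(s)\big)\right),\quad s\ge2.$$

\begin{cor}\label{inverse}
Let $M,K:\RR_+\to[1,\infty)$ be continuous and non-decreasing.
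\begin{enumerate}[(a)]
\item For the class of functions in Theorem~\ref{CS}, $\Delta(t)\asymp1/M_*^{-1}(t)$ as $t\to\infty$.
\item In case \textup{(H)}, $\Delta(t)=O(1/M_{K,\log}^{-1}(t))$ as $t\to\infty$. If $K$ has positive increase, then $\Delta(t)=O(1/M_K^{-1}(t))$.
\end{enumerate}
\end{cor}

\begin{proof}
For any $r\ge1$,
$$\min\left\{\frac1r,b_t^*(r)\right\}\le\rho(t)\le\frac1r+\frac{b_t(r)}{K(r)}\int_1^rK(s)\frac{\dd s}s.$$
The integral is at most $K(r)\log r$, and it is $O(K(r))$ if $K$ has positive increase. Taking $r=M_{K,\log}^{-1}(t)$ or $r=M_K^{-1}(t)$ proves (b). In (a) the function $K(s)=(1+s)M(s)$ has positive increase. For $r=M_*^{-1}(t)$ we have $E(t/M(r))\asymp r^2M(r)$ and $t\e^{-rM(r)}\to0$, so that $b_t^*(r)\asymp b_t(r)\asymp1/r$.
\end{proof}

Part (a) contains Theorem~\ref{CS}, because $cM_*\le\Mlog$ eventually if $c<1/2$. The upper estimate in this special case can also be extracted from the results on derivative bounds in \cite{De}. Part (b) removes the side conditions of \cite{De,St}.

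\begin{ex}
\begin{enumerate}[(a)]
\item In the setting of Theorem~\ref{CS}, $\Delta(t)\asymp t^{1/4}\e^{-t/2}$ if $M=1$, and $\Delta(t)\asymp t^{3/16}\exp(-\sqrt{t/2})$ if $M(s)=\log(\e+s)$. If $M(s)=(1+s)^\alpha$ with $\alpha>0$, then
$$\Delta(t)\sim\frac\pi2\left(\frac{(\alpha+2)\log t}{\alpha t}\right)^{1/\alpha}.$$
\item In case (H) with $M=K=1$ we have $\Delta(t)\asymp t\e^{-t}$, whereas $1/M_K^{-1}(t)=\e^{-t}$. So $M_{K,\log}$ cannot always be replaced by $M_K$.
\item In case (H) the decay can also be faster than $1/M_K^{-1}(t)$. Let $M=1$, $r_1=2$ and $r_{n+1}=r_n^3$, and let $\log K=\exp(2r_n^2)$ on $[r_n,r_n^2]$. For $t_n=M_K(r_n)$ and $s\le r_n^2$ we have $b_{t_n}^*(s)\le\exp(-\exp(r_n^2))$. Hence
$$\Delta(t_n)\lesssim r_n^{-2}=M_K^{-1}(t_n)^{-2}.$$
So the growth restriction in the optimality statement of \cite[Theorem~1.3]{De} cannot be dropped.
\end{enumerate}
\end{ex}

We turn to semigroups. The next result is the exact form of the Batty--Duyckaerts theorem \cite{BD}; compare \cite[Corollary~2.6]{CS} and \cite{DS,St}. As in \cite{BT,DS}, the examples are built from left shifts. The use of weighted $L^1$-norms to control the resolvent of a shift goes back to \cite{GVW}.

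\begin{cor}\label{sg_infty}
Let $M:\RR_+\to[1,\infty)$ be continuous and non-decreasing, and define $\rho$ as in case \textup{(D)} with $K=M$. If $T$ is a bounded $C_0$-semigroup on a Banach space whose generator $A$ satisfies
\begin{equation}\label{res}
\sigma(A)\cap\ii\RR=\emptyset,\qquad\|R(\ii s,A)\|\le M(|s|),\quad s\in\RR,
\end{equation}
then $\|T(t)A^{-1}\|=O(\rho(t))$ as $t\to\infty$. There is a contraction semigroup satisfying \eqref{res} for which $\|T(t)A^{-1}\|\asymp\rho(t)$.

If \eqref{incr} holds, then every bounded semigroup satisfying \eqref{res} obeys
$$\limsup_{t\to\infty}\Mlog^{-1}(t)\|T(t)A^{-1}\|\le\frac\pi2\sup_{t\ge0}\|T(t)\|,$$
and the contraction semigroup can be chosen so that $\Mlog^{-1}(t)\|T(t)A^{-1}\|\to\pi/2$.
\end{cor}

\begin{proof}
The operator-valued function $f(t)=T(t)A^{-1}$ is bounded, $\|f\|_\Lip\le\sup_t\|T(t)\|$, and $F^{(j)}(s)=(-\ii)^jj!R(\ii s,A)^{j+1}A^{-1}$. Since $\ii sR(\ii s,A)A^{-1}=A^{-1}+R(\ii s,A)$, condition (D) holds with $K=M$. For this $K$ the functions $M_K^{-1}$ and $\Mlog^{-1}$ differ by at most $1$. The upper bounds therefore follow from Theorem~\ref{main}.

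Given $\sigma,\mu>0$, let $Y(\sigma,\mu)$ be the Banach space of all $y\in C^\infty(\RR_+)$ for which $\|y\|=\sup_{j,n\ge0}\sigma^{-j}N_n(y^{(j)})$ is finite, where
$$N_0(y)=\|y\|_\infty,\qquad N_{n+1}(y)=\frac1{\mu^{n+1}}\int_0^\infty|y(u)|\frac{u^n}{n!}\,\dd u.$$
Differentiation is a bounded operator $D$ on this space, with $\|D\|\le\sigma$, and it generates the left shift, which is contractive. For $s\in\RR$, the formula $G_sy(u)=\int_0^\infty\e^{-\ii s\tau}y(u+\tau)\,\dd\tau$ commutes with differentiation and inverts $\ii s-D$. By Fubini's theorem $N_n(G_sy)\le\mu N_{n+1}(y)$, so $\|R(\ii s,D)\|\le\mu$. The function $g$ of Lemma~\ref{packet} has norm at most $\max\{1,W/\mu\}$ in $Y(\sigma,\mu)$.

Fix a large $t$ and consider either of the two functions $f$ of the form \eqref{sum} constructed above, with $K=M$. Let $A_k=\ii\omega_k+D$ on $Y_k=Y(\sigma_k,\mu_k)$, and let $A$ be the direct sum of these operators on $\prod_kY_k$. We equip this space with the norm
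$$\|y\|=\max\Big\{\max_k\|y_k\|,\ \vartheta\|Jy\|_\infty\Big\},\qquad Jy(u)=\sum_k\e^{\ii\omega_k(u-t)}y_k(u),$$
where $\vartheta=(1+\sum_k\sigma_k^{-1})^{-1}$. The semigroup $T$ generated by $A$ is contractive, because $JT(\tau)y=(Jy)(\cdot+\tau)$. We have $\|R(\ii s,A_k)\|\le\mu_k\le M(|s|)$ for $s\in I_k$, and $\|R(\ii s,A_k)\|\le\sigma_k^{-1}\le1$ for $s\notin I_k$ by the Neumann series. The intervals $I_k$ are disjoint and $\vartheta(M(|s|)+\sum_k\sigma_k^{-1})\le M(|s|)$, so \eqref{res} holds.

Let $y_k=c_k\omega_k^{-1}g_k$. Then $Jy=f$, $JAy=f'$ and
$$\|A_ky_k\|\le|c_k|\left(1+\frac{\sigma_k}{|\omega_k|}\right)\max\left\{1,\frac{W_k}{\mu_k}\right\},\qquad\|T(t)A^{-1}\|\ge\frac{\vartheta f(t)}{\|Ay\|}.$$
In the first construction $c_kW_k\le C_0\mu_k$ and $\vartheta\ge1/2$, so $\|Ay\|\lesssim1$ and $\|T(t)A^{-1}\|\gtrsim\rho(t)$. In the second, for fixed $\delta$, we have $W=o(\mu)$ and $\vartheta\to1$ as $t\to\infty$, so $\|Ay\|\le1+2\delta$ for large $t$. The $c_0$-direct sum of these semigroups over all admissible $t$, and over all $\delta$ if \eqref{incr} holds, has the required properties.
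\end{proof}

\begin{ex}
The worst-case order of $\|T(t)A^{-1}\|$ is $t^{3/2}\e^{-t}$ if $M=1$, and $t^{3/8}\e^{-\sqrt t}$ if $M(s)=\log(\e+s)$. If $M(s)=(1+s)^\alpha$, the worst case among contraction semigroups is asymptotic to
$$\frac\pi2\left(\frac{(\alpha+1)\log t}{\alpha t}\right)^{1/\alpha}.$$
The order of this last expression was shown to be optimal in \cite{BT}.
\end{ex}

\subsection{Singularity at zero}\label{zero}

From now on $E$ and $\rho$ are those of case (D). Following \cite{CS}, we call $f\in\Cb(\RR_+;X)$ \emph{asymptotically regular} if $\|f(t)-f*\phi(t)\|=O(1/t)$ for some $\phi\in L^1(\RR)$ such that $\F\phi\in W^{1,1}(\RR)\cap\Cc(\RR)$ and $\F\phi=1$ near $0$. If $\smash{\widehat f}$ has a smooth boundary function on $\RR\backslash\{0\}$, this estimate then holds for every such $\phi$, by \cite[Lemma~2.8]{CS}. Given a continuous non-increasing function $m:(0,1]\to[1,\infty)$, let
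$$\rho_0(t)=\frac1t+\int_0^1\min\left\{1,\frac{sm(s)}{E(t/m(s))}\right\}\dd s,\qquad m_*(r)=m(r)\log\big(1+rm(r)\big).$$

\begin{thm}\label{thm_zero}
Let $X$ be a Banach space and let $f\in\Cb(\RR_+;X)$ be asymptotically regular with bounded primitive. Let $m:(0,1]\to[1,\infty)$ be continuous and non-increasing, and suppose that $\smash{\widehat f}$ has a boundary function $F\in C^\infty(\RR\backslash\{0\};X)$ with
\begin{equation}\label{dom_zero}
\|F^{(j)}(s)\|\le Cj!|s|m(|s|)^{j+1},\quad0<|s|\le1,\ j\ge0.
\end{equation}
Then $\|f(t)\|=O(\rho_0(t))$ as $t\to\infty$. If $r\mapsto rm(r)$ is non-increasing, then $\rho_0(t)\asymp m_*^{-1}(t)$.
\end{thm}

\begin{proof}
Fix a Gevrey function $\psi\in\Cc^\infty(-1,1)$ which equals $1$ on $[-1/2,1/2]$ and satisfies $\|\psi^{(j)}\|_\infty\le B^jj!^2$ for some $B\ge1$ and all $j\ge0$. Let $\phi=\F^{-1}\psi$, $\phi_r(u)=r\phi(ru)$ and
$$d_r=f*(\phi_r-\phi_{r/2})(t),\qquad\nu_r=(4Bt/r)^{1/2}.$$
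The Fourier transform of $\phi_r-\phi_{r/2}$ is supported in $\{r/4\le|s|\le r\}$. Suppose that $\|F^{(j)}(s)\|\le Hj!\mu^j$ on this set for all $j$, where $\mu\ge\nu_r$. For $n=\lfloor t/\mu\rfloor$ we then have $2Bn/(r\mu)\le1/2$, so $n$ integrations by parts in \eqref{Parseval} give
\begin{equation}\label{block}
\|d_r\|\lesssim rH\,n!\left(\frac\mu t\right)^n\sum_{j=0}^nj!\left(\frac{2B}{r\mu}\right)^j\lesssim\frac{rH}{E(t/\mu)}.
\end{equation}
Note also that $r\nu_r/E(t/\nu_r)\lesssim(rt)^{-2}$.

Since $f$ has bounded primitive, integration by parts shows that $\|f*\phi_r\|_\infty\lesssim r$. In particular $\|d_r\|\lesssim r$, and $f*\phi(t)$ is the sum of the $d_r$ over $r=2^{-k}$, $k\ge0$. The function $p(s)=m(s)/E(t/m(s))$ is non-increasing. Applying \eqref{block} with $\mu=\max\{m(r/4),\nu_r\}$ and $H=Cr\mu$, we obtain
$$\|d_r\|\lesssim r\min\big\{1,rp(r/4)+(rt)^{-2}\big\}\lesssim\int_{r/8}^{r/4}\min\{1,sp(s)\}\,\dd s+r\min\{1,(rt)^{-2}\}.$$
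Summing gives $\|f*\phi(t)\|\lesssim\rho_0(t)$, and the first assertion follows from asymptotic regularity.

For the second, let $r=m_*^{-1}(t)$ and $L=rm(r)\ge1$, so that $t/m(r)=\log(1+L)$ and $1/t\lesssim r$. For $s\le r$ we have $sp(s)\ge L/(1+L)\ge1/2$. For $s\ge2r$ we have $t/m(s)\ge(s/r)\log(1+L)$, and since $E(x)\gtrsim\e^{x/2}$ this gives
$$sp(s)\lesssim L(1+L)^{-s/(2r)}\le2^{1-s/(2r)}.$$
Thus $\rho_0(t)\asymp r$.
\end{proof}

\begin{rem}
The hypotheses are those of \cite[Theorem~2.9(b)]{CS}, where the bound is $O(\mlog^{-1}(ct)+1/t)$ with $c<1$ and $\mlog(r)=m(r)\log(1+m(r)/r)$. Our bound is never worse. Indeed, for $r=\mlog^{-1}(ct)$ we have $p(r)\lesssim m(r)\e^{-ct/m(r)}\le r$, and $\rho_0(t)\le1/t+r+p(r)$.
\end{rem}

\begin{ex}
If $m(r)=2r^{-1}\log^a(\e/r)$ with $a>0$, then
$$\rho_0(t)\asymp\frac{(\log t)^a\log\log t}t,\qquad\text{whereas}\qquad\mlog^{-1}(ct)\asymp\frac{(\log t)^{a+1}}t.$$
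For $m(r)=2/r$ we obtain $1/t$ in place of $t^{-1}\log t$. For $m(r)=2r^{-\alpha}$ with $\alpha>1$ both bounds are of order $(t^{-1}\log t)^{1/\alpha}$, and the next result shows that the logarithm is needed for every such $\alpha$. Compare \cite[Theorem~3.6]{Se} for power-bounded operators.
\end{ex}

As in \cite{CS}, a bounded $C_0$-semigroup is called \emph{asymptotically analytic} if its non-analytic growth bound is negative. This holds in particular if its generator is bounded.

\begin{cor}\label{sg_zero}
Let $m:(0,1]\to[1,\infty)$ be continuous and non-increasing. If $T$ is an asymptotically analytic $C_0$-semigroup on a Banach space whose generator $A$ satisfies
\begin{equation}\label{res_zero}
\sigma(A)\cap\ii\RR=\{0\},\qquad\|R(\ii s,A)\|\le m(|s|),\quad0<|s|\le1,
\end{equation}
then $\|T(t)AR(1,A)\|=O(\rho_0(t))$ as $t\to\infty$. If $sm(s)\ge2$ for all $s$, then there is a contraction semigroup satisfying \eqref{res_zero}, with $\|A\|\le1/2$, for which $\|T(t)AR(1,A)\|\asymp\rho_0(t)$.
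\end{cor}

Note that \eqref{res_zero} already forces $sm(s)\ge1$.

\begin{proof}
It is verified in the proof of \cite[Corollary~2.12]{CS} that every orbit $T(\cdot)AR(1,A)x$ satisfies the hypotheses of Theorem~\ref{thm_zero}. The upper bound follows by uniform boundedness.

For the lower bound fix $t\ge2$, and for $k\ge1$ put
$$s_k=16^{-k},\quad\mu_k=m(s_k),\quad L_k=s_k\mu_k,\quad x_k=t/\mu_k,\quad c_k=\min\{1,L_k/E(x_k)\}.$$
Since $p$ is non-increasing, $\rho_0(t)\lesssim1/t+\sum_ks_kc_k$. Call $k$ \emph{good} if $L_k\ge\max\{2400,x_k\}$. If $k$ is not good and $s_kt=x_kL_k\ge2400^2$, then $L_k<x_k$, and hence $c_k\le x_k/E(x_k)\lesssim(s_kt)^{-2}$. The indices which are not good therefore contribute $O(1/t)$. So $\rho_0(t)\lesssim1/t+\Gamma$, where $\Gamma$ is the sum of $s_kc_k$ over the good indices.

Suppose that $\Gamma>0$, and retain only the finitely many good indices with $s_k>\Gamma/4$. For these, $\sum_ks_kc_k\ge\Gamma/2$ and $\sum_kc_k\le4$. Let $\omega_k=s_k/4$ and $\sigma_k=s_k/8$, and define $g_k$, $W_k$, $Y_k$ and $A_k$ as before. As $k$ is good, $\sigma_k\mu_k\ge300$ and $x_k\e^{-L_k/2400}\lesssim1$. Hence $W_k/\mu_k\lesssim E(x_k)/L_k$, and so $c_k\|g_k\|\lesssim1$. This time we give $\prod_kY_k$ the norm
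$$\|y\|=\max\Big\{\max_k\|y_k\|,\ \frac15\sum_k|y_k|_k\Big\},\qquad|y_k|_k=\sup_{j\ge0}\sigma_k^{-j}\|y_k^{(j)}\|_\infty\le\|y_k\|.$$
The direct sum $A$ of the $A_k$ generates a contraction semigroup $T$, and $\|A\|\le1/2$.

Let $0<|s|\le1$. If $s\notin(s_k/16,s_k)$, then $|s-\omega_k|-\sigma_k\ge5|s|/8$. By the Neumann series, $R(\ii s,A_k)$ then has norm at most $8/(5|s|)\le\frac45m(|s|)$ with respect to both $\|\cdot\|$ and $|\cdot|_k$. There is at most one other index $k$, and for it $\|R(\ii s,A_k)\|\le\mu_k\le m(|s|)$. Hence $\|R(\ii s,A)\|\le m(|s|)$. The vector $y=(c_kg_k)$ satisfies $\|y\|\lesssim1$ and
$$\|T(t)Ay\|\ge\frac15\sum_kc_k|\ii\omega_kg_k(t)+g_k'(t)|\ge\frac1{40}\sum_ks_kc_k\gtrsim\Gamma.$$

The one-dimensional generator $A=-1/t$ obeys the same resolvent bound, and for it $|T(t)A|=1/(\e t)$. Take the $c_0$-direct sum of both kinds of semigroup over all $t\ge2$. It satisfies \eqref{res_zero} and $\|A\|\le1/2$, and
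\[
\rho_0(t)\lesssim\|T(t)A\|\le\tfrac32\|T(t)AR(1,A)\|,\quad t\ge2.\qedhere
\]
\end{proof}

By uniform boundedness, it follows that the rate in Theorem~\ref{thm_zero} cannot be improved for any $m$ with $sm(s)\ge2$.

\subsection{Singularities at zero and infinity}\label{zero_infty}

When both singularities are present the two rates add. The next result sharpens \cite[Theorem~2.13(b)]{CS}, which corresponds to $K(s)=(1+s)M(s)$; see also \cite{Ma}.

\begin{thm}\label{both}
Let $m$, $M$ and $K$ be as above, with $K(s)\le(1+s)M(s)$. Let $f\in\Cb(\RR_+;X)\cap\Lip(\RR_+;X)$ have bounded primitive. Suppose that $\smash{\widehat f}$ has a boundary function $F\in C^\infty(\RR\backslash\{0\};X)$ which satisfies \eqref{dom_zero} and, for $|s|\ge1$, the estimate in \textup{(D)}. Then
$$\|f(t)\|=O\big(\rho_0(t)+\rho(t)\big),\quad t\to\infty.$$
\end{thm}

\begin{proof}
We use the notation of the proof of Theorem~\ref{thm_zero}. By \eqref{approx} we now also have $\|d_r\|\lesssim1/r$, and $f(t)$ is the sum of the $d_r$ over all integer powers $r$ of $2$. The terms with $r\le1$ contribute $O(\rho_0(t))$ as before, and $\|d_2\|=O(1/t)$ by one integration by parts.

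For $r\ge4$, \eqref{block} gives $\|d_r\|\lesssim K(r)/E(t/\mu)$ with $\mu=\max\{M(r),\nu_r\}$. If $M(r)<\nu_r$, then $K(r)\le2r\nu_r$ and this bound is $O((rt)^{-2})$. Otherwise it equals $b_t(r)$, and $b_t(r)\lesssim b_t^*(r)$ because $rM(r)\ge t^{1/2}$. Thus
$$\|d_r\|\lesssim\min\{1/r,b_t^*(r)\}+(rt)^{-2},\quad r\ge4,$$
and these terms sum to $O(\rho(t)+1/t)$.
\end{proof}

\begin{cor}
Let $K=M$. Let $T$ be a bounded $C_0$-semigroup on a Banach space whose generator $A$ satisfies \eqref{res_zero} and $\|R(\ii s,A)\|\le M(|s|)$ for $|s|\ge1$. Then
$$\|T(t)AR(1,A)^2\|=O\big(\rho_0(t)+\rho(t)\big),\quad t\to\infty.$$
If $M\ge2$ and $sm(s)\ge2$ for all $s$, this order is attained by a contraction semigroup.
\end{cor}

\begin{proof}
The norm of $R(\ii s,A)AR(1,A)^2$ is $O(|s|m(|s|))$ for $0<|s|\le1$, and by the resolvent identity it is $O(M(|s|)/|s|)$ for $|s|\ge1$. So Theorem~\ref{both} applies to $f(t)=T(t)AR(1,A)^2$.

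For the last assertion take the direct sum of the examples in Corollaries~\ref{sg_infty} and~\ref{sg_zero}. The resolvent of the first has norm at most $1$ for $|s|\le1$, since such $s$ lie in none of the intervals $I_k$. That of the second has norm at most $2$ for $|s|\ge1$. The lower bound holds because $(A^{-1}-I)^2$ is bounded on the first summand and $I-A$ is bounded on the second.
\end{proof}

\end{document}
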